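\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conv}[theo]{Convention}
\newtheorem{examples}[theo]{Examples}
\numberwithin{equation}{section}

\newcommand{\iv}[2]{[\![#1,#2]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal{M}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rank}{rank}

\title{Admissible families of minors for sign-regular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
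Consider the real $m\times p$ matrices whose minors of each order $l\le k$ have a prescribed weak sign $\eps_l$. We determine explicitly which families of minors of order at most $k$ occur as the vanishing minors of such a matrix, for all $m$, $p$, $k$ and all choices of signs. The totally nonnegative case is a theorem of Goodearl, Launois and Lenagan. When the signs of all minors are prescribed, we count the families, and we show that the corresponding cells are cut out by torus orbits of symplectic leaves for two Poisson structures. We also obtain a polynomial-time test for sign regularity of any order.
\end{abstract}

\section*{Introduction.}

A real matrix is \emph{totally nonnegative} (\emph{tnn}) if it has no negative minor. Postnikov \cite{Po} divided the tnn matrices into cells according to their vanishing minors. Goodearl, Launois and Lenagan \cite[Theorem 6.2]{GLL} found the families of minors for which the cell is nonempty: they are explicit families $\mc(w)$, indexed by restricted permutations. They also identified the cells with the tnn parts of the torus orbits of symplectic leaves in the space of complex matrices \cite[Theorem 7.1]{GLL}.

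Total nonnegativity is one case of the classical notion of sign regularity \cite{GK,An}. Given signs $\eps=(\eps_1,\dots,\eps_k)$, one asks that each minor of order $l\le k$ be zero or have sign $\eps_l$, and one asks nothing of the larger minors. This includes the $k$-nonnegative matrices and the totally nonpositive matrices. The purpose of this paper is to extend the theorem of Goodearl, Launois and Lenagan to every $k$ and every $\eps$, with no assumption on the shape or rank of the matrices.

That theorem now has counterparts for Grassmannians \cite{Oh,KLS}, quantum Grassmannians \cite{LLN} and dual canonical bases \cite{Lam}, all of which concern total nonnegativity. For other signs and orders, the results known to us are partial. Gantmacher and Krein \cite{GK} showed that the empty family always occurs. Pe\~na \cite{Pe} studied the zero entries of nonsingular sign-regular matrices. Zero minors of $k$-nonnegative matrices are considered in \cite{REU}, and tests for $k$-positivity in \cite{BCM}. The closest work is that of Chepuri, Kulkarni, Suk and Tang \cite{CKST}, who decompose into cells the invertible $(n-1)$-nonnegative $n\times n$ matrices and the unitriangular $(n-2)$-nonnegative ones. For the first of these classes, see also Adm and Garloff \cite{AG}.

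Our main result is Theorem \ref{main}. The answer depends only on the signs $\eta_l=\eps_{l-1}\eps_{l+1}$. Suppose first that the signs of all minors are prescribed. Then a family corresponds to a rank $r$, a set partition of $m+1$ points, a set partition of $p+1$ points, and four permutations in $S_r$, one for each corner of the matrix. The north-east and south-west permutations lie in the subgroup generated by the simple transpositions $s_l$ with $\eta_l=1$. The other two lie in the subgroup generated by the $s_l$ with $\eta_l=-1$. There is no further constraint, and so we obtain a closed formula for the number of families (Corollary \ref{count}).

When only the orders up to $k$ are constrained, a truncation of the same data governs the minors of order less than $k$. In order $k$ something new happens. There is an explicit set of submatrices, which we call free windows, and an arbitrary subset of them can drop rank.

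Sections 1 and 2 contain preliminaries and the definition of the families. In Sections 3 and 4 we show that no other family occurs. Section 5 constructs a matrix for each family; it starts from a tnn matrix supplied by \cite{GLL}, so that their theorem is an input to our proof. The main theorem follows in Section 6. Section 7 treats symplectic leaves and the recognition problem. As in \cite{GLL}, a cell is defined by its vanishing minors; we do not study the topology of the cells or their closures.

\medskip
The following notation is used throughout.
\begin{itemize}
\item $m,p\ge1$ and $k\ge2$ are integers, and $\iv ab=\{a,a+1,\dots,b\}$. (For $k=1$, every set of entries can vanish.)
\item $[I|J]$ is the minor with row set $I$ and column set $J$. Its \emph{order} is $|I|$, and $[\emptyset|\emptyset]=1$. We abbreviate $I\cup\{i\}$ to $Ii$ or $iI$; indices are always taken in ascending order.
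\item For sets of equal size, $I\le I'$ means that the $n$th element of $I$ is at most the $n$th element of $I'$, for all $n$.
\item $X[I;J]$ is the submatrix of $X$ on $I\times J$. A \emph{block} is a product of two intervals, and its rank is that of the corresponding submatrix. The \emph{hull} of $[I|J]$ is the smallest block containing $I\times J$.
\end{itemize}

\section{Sign-regular matrices and cells.}

\subsection{Cells.}

Fix $\eps=(\eps_1,\dots,\eps_k)\in\{\pm1\}^k$. Put $\eps_0=1$, and $\eta_l=\eps_{l-1}\eps_{l+1}$ for $1\le l<k$.

\begin{defi}
A real $m\times p$ matrix $X$ is \emph{$\eps$-regular} if $\eps_l[I|J](X)\ge0$ for all minors of order $l\le k$. The \emph{cell} of a family $\mathcal F$ consists of the $\eps$-regular matrices whose vanishing minors of order at most $k$ are exactly the members of $\mathcal F$. The family is \emph{$\eps$-admissible} if its cell is nonempty.
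\end{defi}

We allow $k>\min(m,p)$. This is how we treat the case where the signs of all minors are prescribed; the surplus signs are irrelevant.

Submatrices and transposes of $\eps$-regular matrices are $\eps$-regular. So are their products with tnn matrices, by the Cauchy--Binet formula. Reversing the order of the rows, or of the columns, multiplies $\eps_l$ by $(-1)^{l(l-1)/2}$, and so changes the sign of every $\eta_l$.

We shall use the fact that all principal minors of a nonsingular tnn matrix are positive \cite[Corollary 3.8]{An}.

\subsection{Three-term identities.}

The following two identities, and the transpose of the second, hold for every matrix. They are three-term Pl\"ucker relations. In both, $i<a<b$ are rows outside $I$, and $j<c$ are columns outside $J$.
\begin{align}
[Ii|Jj]\,[Ia|Jc]&=[I|J]\,[Iia|Jjc]+[Ii|Jc]\,[Ia|Jj],\label{P1}\\
[Ia|J]\,[Iib|Jj]&=[Ib|J]\,[Iia|Jj]+[Ii|J]\,[Iab|Jj].\label{P2}
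\end{align}
Here $|J|=|I|$ in \eqref{P1}, and $|J|=|I|+1$ in \eqref{P2}.

\begin{lem}\label{cross}
Let $X$ be $\eps$-regular, and let $I\le I'$ and $J\le J'$ have size $l$, where $1\le l<k$. Then
$\eta_l\bigl([I|J][I'|J']-[I|J'][I'|J]\bigr)\ge0$ on $X$.
\end{lem}

\begin{proof}
We may assume that $\rank X\ge l$. Multiplying $X$ on both sides by totally positive matrices close to the identity, we may assume by continuity that no minor of order $l$ vanishes. Consider the positive ratio $[I|J][I'|J']/([I|J'][I'|J])$. If $I'$ and $J'$ each arise by increasing a single index, then \eqref{P1} shows that the ratio is at least $1$ when $\eta_l=1$, and at most $1$ when $\eta_l=-1$. In general, the ratio is a telescoping product of ratios of this kind.
\end{proof}

\begin{lem}\label{circuit}
Let $U$ be a minimal linearly dependent set of rows of an $\eps$-regular matrix, with $|U|\le k$. Then $U$ spans every row between $\min U$ and $\max U$.
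\end{lem}

\begin{proof}
We may write $U=Iib$, where $i=\min U<b=\max U$. Let $i<a<b$ with $a\notin U$, and choose $J$ with $[Ib|J]\ne0$. Then $[Ii|J]\ne0$ too, as $Ii$ and $Ib$ span the same space. For each $j\notin J$, the left side of \eqref{P2} is zero, and the two terms on the right have the same weak sign. Hence $[Iab|Jj]=0$ for all $j$, and so row $a$ lies in the span of $Ib$.
\end{proof}

\section{Profiles and families of minors.}

\subsection{The profile of a matrix.}\label{profiles}

An \emph{arc diagram} on $\iv1m$ is a set $f$ of nonempty subintervals, called \emph{arcs}, with distinct left ends and distinct right ends. Its \emph{rank function} is
\[
H(a,b)=b-a+1-\#\{\text{arcs contained in }\iv ab\}.
\]
We also write $H(A)$ for an interval $A$, with $H(\emptyset)=0$. Adding one point to an interval increases $H$ by $0$ or $1$. The \emph{rank} of $f$ is $H(1,m)$. Joining $a$ to $b+1$ for each arc $\iv ab$ identifies the diagrams of rank $r$ with the partitions of $\iv1{m+1}$ into $r+1$ parts. Their number is therefore the Stirling number $\stir{m+1}{r+1}$.

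Let $X$ be a real or complex $m\times p$ matrix of rank $r$. Whenever row $a$ is in the span of the later rows, form the arc $\iv ab$, where $b\ge a$ is least such that row $a$ is in the span of rows $a+1,\dots,b$. Then row $b$ is in the span of rows $a,\dots,b-1$, so no arc starting before $a$ can end at $b$. We obtain an arc diagram $f$ of rank $r$, and $H(A)$ is the rank of the rows in $A$. The columns give a diagram $g$ on $\iv1p$ in the same way, whose rank function we call $V$.

The initial intervals of rows span a complete flag $(E_i)$ in the row space $E$. The initial intervals of columns span a complete flag $(F_j)$ in $E^*$. By the Bruhat decomposition, there is a unique $u_\NW\in S_r$ such that the pairing of $E_i$ with $F_j$ has rank $\#\{x\le i\mid u_\NW(x)\le j\}$ for all $i,j$. Reading the rows and columns from the other three corners gives $u_\NE$, $u_\SW$ and $u_\SE$. We recall a standard property of the relative position of two flags:
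\begin{enumerate}
\item[$(\dagger)$] If $E_i$ alone is varied, the permutation stays in a coset $\{v,vs_i\}$, where $v(i)<v(i+1)$, and it equals $vs_i$ for exactly one position of $E_i$.
\end{enumerate}

\begin{defi}
A \emph{profile} is a tuple $\Pi=(r,f,g,u_\NW,u_\NE,u_\SW,u_\SE)$, where $f$ and $g$ are arc diagrams of rank $r$ on $\iv1m$ and $\iv1p$, and the $u$'s lie in $S_r$. A block is \emph{standard} if it has full width, has full height, or contains a corner of the matrix. On standard blocks, set
\begin{gather*}
\rho_\Pi(A\times\iv1p)=H(A),\qquad \rho_\Pi(\iv1m\times B)=V(B),\\
\rho_\Pi(A\times B)=\#\{x\le H(A)\mid u_*(x)\le V(B)\}\quad\text{if $A\times B$ contains the corner $*$}.
\end{gather*}
Two profiles \emph{agree below $k$} if they have the same function $\min(\rho_\Pi,k-1)$.
\end{defi}

The formulae coincide where more than one applies, and $\rho_\Pi$ determines $\Pi$. If $\Pi$ is the profile of a matrix, then $\rho_\Pi$ gives the ranks of its standard blocks.

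\subsection{Torus orbits of symplectic leaves.}

Give the complex $m\times p$ matrices their standard Poisson structure, and let $\hc=(\mathbb C^\times)^{m+p}$ act by scaling rows and columns, as in \cite[Section 2]{GLL}. We need the known results in the following form.

\begin{theo}[\cite{BGY,GLL}]\label{known}
The $\hc$-orbits of symplectic leaves are the fibres of the map $X\mapsto(r,f,g,u_\NE,u_\SW)$. Every such quintuple is attained by a tnn matrix.
\end{theo}

\begin{proof}
By \cite[Theorems 3.9 and 4.2]{BGY}, two matrices are in the same orbit exactly when they have the same ranks on the blocks of full width, the blocks of full height, and the blocks at the north-east and south-west corners. This is the first assertion. The orbits are indexed by the restricted permutations. These are counted by a poly-Bernoulli number \cite{La}, which equals $\sum_r(r!)^2\stir{m+1}{r+1}\stir{p+1}{r+1}$ by \cite{AK}. This is also the number of quintuples, so all of them occur. Finally, each orbit contains a tnn matrix by \cite[Theorems 6.2 and 7.1]{GLL}. (This is obvious if $m=1$ or $p=1$.)
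\end{proof}

\subsection{The families $\mc_k(\Pi,\Sigma)$.}

\begin{defi}
A minor $[I|J]$ of order $l$ is \emph{forced} by $\Pi$ if some standard block $A\times B$ satisfies
\begin{equation}\label{forced}
|I\cap A|+|J\cap B|-l>\rho_\Pi(A\times B).
\end{equation}
\end{defi}

A forced minor vanishes on every matrix $X$ with profile $\Pi$, since
\[
\rank X[I;J]\le\rho_\Pi(A\times B)+|I\setminus A|+|J\setminus B|<l.
\]
The left side of \eqref{forced} is at most $l$. Hence profiles that agree below $k$ force the same minors of order less than $k$.

\begin{defi}
A \emph{row window} of $\Pi$ is an interval $\iv ab$ with $a<b$ and
\[
H(a+1,b-1)=k-2,\qquad H(a,b-1)=H(a+1,b)=k-1.
\]
Its \emph{inner basis} is $I_0=\{x\mid a<x<b,\ H(a+1,x)>H(a+1,x-1)\}$. Column windows $\iv cd$ and their inner bases $J_0$ are defined using $V$. A \emph{window} is a product $W=\iv ab\times\iv cd$ of the two. Attach to it the minors $\delta_W=[aI_0b|cJ_0d]$ and
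\[
\delta_\NW=[aI_0|cJ_0],\quad \delta_\NE=[aI_0|J_0d],\quad \delta_\SW=[I_0b|cJ_0],\quad \delta_\SE=[I_0b|J_0d].
\]
The window is \emph{active} if neither $\delta_\NW$ nor $\delta_\SE$ is forced. It is \emph{free} if none of these four minors is forced.
\end{defi}

These notions are the same for profiles that agree below $k$. Suppose that the profile of $X$ agrees with $\Pi$ below $k$. Then $I_0$ spans the rows of $X$ strictly between $a$ and $b$, and similarly for $J_0$. So $W$ has rank $k$ exactly when $\delta_W\ne0$. Likewise $\delta_\NW\ne0$ exactly when $\iv a{b-1}\times\iv c{d-1}$ has rank $k-1$, and so on for the other three \emph{corner subblocks} of $W$.

\begin{defi}\label{family}
Let $\Sigma$ be a set of free windows of $\Pi$. The family $\mc_k(\Pi,\Sigma)$ consists of:
\begin{enumerate}
\item the forced minors of order less than $k$;
\item the minors of order $k$ for which deleting the $n$th row and the $n$th column leaves a forced minor, for some $n$;
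\item the minors of order $k$ such that every active window contained in the hull belongs to $\Sigma$.
\end{enumerate}
\end{defi}

If $k>\min(m,p)$, there are no windows and no minors of order $k$. The family is then the set $\mc(\Pi)$ of all forced minors.

\section{The minors of order less than $k$.}

For tnn matrices, the next result is a form of the shadow theorem of de Boor and Pinkus \cite{BP}; see also \cite{Pi} and \cite[Section 7.2]{FJ}.

\begin{theo}\label{shadow}
Let $X$ be $\eps$-regular. A minor of order $l<k$ vanishes on $X$ if and only if it is forced by the profile of $X$.
\end{theo}

\begin{proof}
We first prove the following claim.
\begin{enumerate}
\item[$(*)$] Let $Y$ be $\eps$-regular, and let $[I|J](Y)=0$, where $|I|=l$ and the rows $I$ of $Y$ are independent. Then $[I'|J](Y)=0$ either for all $I'\le I$ or for all $I'\ge I$.
\end{enumerate}
Put $Z=Y[\iv1m;J]$, and let $z(a,b)$ be the rank of its rows $a,\dots,b$. We may assume that $\rank Z=l$. Choose a minimal dependent set $U\subseteq I$ of rows of $Z$, and put $a=\min U$, $b=\max U$. Lemma \ref{circuit} gives $z(a,b)=|U|-1$. Subtract from row $b$ of $Y$ the combination of the other rows in $U$ that makes it zero on $J$. As $U$ is independent in $Y$, the result has an entry $\nu\ne0$ in some column $j\notin J$.

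Let $K$ be any set that completes $U\setminus b$ to a basis of the rows of $Z$. It is disjoint from $\iv ab$. Expanding along the modified row gives
\[
[U\cup K\,|\,Jj]=\pm(-1)^{|K\cap\iv1{a-1}|}\,\nu\,[(U\setminus b)\cup K\,|\,J],
\]
where the sign $\pm$ does not depend on $K$. Both minors are nonzero and have prescribed signs, so the parity of $|K\cap\iv1{a-1}|$ does not depend on $K$. Any two choices of $K$ are linked by single exchanges, so the number itself does not depend on $K$. Choosing $K$ greedily from the top shows that it is $z(1,b)-z(a,b)$. Choosing $K$ greedily from the bottom shows that it is $l-z(a,m)$. Therefore
\[
z(1,b)+z(a,m)=l+z(a,b)<l+|I\cap\iv ab|=|I\cap\iv1b|+|I\cap\iv am|.
\]
If $z(1,b)<|I\cap\iv1b|$, then every $I'\le I$ is dependent in $Z$. Otherwise $z(a,m)<|I\cap\iv am|$, and every $I'\ge I$ is dependent in $Z$. This proves $(*)$.

Now let $[I|J](X)=0$, with $|I|=l$. If the rows $I$ or the columns $J$ are dependent, then Lemma \ref{circuit} gives a block of full width or full height satisfying \eqref{forced}. So assume that both are independent.

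By $(*)$, after reversing the rows if necessary, $[I'|J](X)=0$ for all $I'\le I$. Let $L$ be the lower triangular Pascal matrix; its minor $[I|I']$ is positive if $I'\le I$ and zero otherwise. Then $[I|J](LX)=0$, and the columns $J$ of $LX$ are independent. Apply the transpose of $(*)$ to $LX$. After reversing the columns if necessary, $[I|J'](LX)=0$ for all $J'\le J$. There is no cancellation in the Cauchy--Binet formula, so
\begin{equation}\label{quadrant}
[I'|J'](X)=0\quad\text{for all }I'\le I,\ J'\le J.
\end{equation}

Multiply $X$ by invertible matrices, lower triangular on the left and upper triangular on the right, to obtain a partial permutation matrix $P$. This preserves \eqref{quadrant} and the ranks of the north-west blocks. Let $\Omega$ be the set of positions of the ones in $P$. Consider the transversal matroid on $\Omega$ in which a position in row $x$ may be matched with any $i\in I$ with $i\ge x$. By K\"onig's theorem, a subset $\Omega_1$ has rank
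\[
\min_{0\le a\le m}\bigl(|I\setminus\iv1a|+\#\{\text{elements of $\Omega_1$ in rows }1,\dots,a\}\bigr).
\]
Define a second matroid in the same way, using columns and $J$. By \eqref{quadrant}, the two have no common independent set of size $l$. By the matroid intersection theorem \cite{Ed}, there is a partition $\Omega=\Omega_1\sqcup\Omega_2$ such that the first rank of $\Omega_1$ and the second rank of $\Omega_2$ have sum less than $l$. Hence, for some $a$ and $c$,
\[
|I\setminus\iv1a|+|J\setminus\iv1c|+\rank P[\iv1a;\iv1c]<l.
\]
Necessarily $a,c\ge1$, and this is \eqref{forced} for the block $\iv1a\times\iv1c$.
\end{proof}

\begin{prop}\label{corners}
Let $X$ be $\eps$-regular of rank $r$, and let $1\le l<\min(k,r)$. If $\eta_l=1$, then $u_\NW$ and $u_\SE$ stabilise $\iv1l$. If $\eta_l=-1$, then $u_\NE$ and $u_\SW$ stabilise $\iv1l$.
\end{prop}

\begin{proof}
By reversing rows and columns, it suffices to treat $u_\NW$ when $\eta_l=1$. Let $I$ consist of the first $l$ rows that are not in the span of their predecessors, and define $J$ similarly for columns. Choose $I',J'$ with $[I|J']\ne0$ and $[I'|J]\ne0$. As $I'$ and $J'$ are independent, $I\le I'$ and $J\le J'$. Lemma \ref{cross} gives $[I|J]\ne0$. So the pairing of $E_l$ with $F_l$ has rank $l$, as required.
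\end{proof}

In particular, $u_\NW$ and $u_\SE$ are trivial for a tnn matrix.

\section{The minors of order $k$.}

\begin{conv}\label{normal}
In Sections 4--6 we assume that $\eta_{k-1}=1$, and we put $\eta_l=1$ for $l\ge k$. This loses nothing, since the other case is obtained by reversing the columns. If $k>\min(m,p)$, it is just a choice of the irrelevant sign $\eps_k$.
\end{conv}

\begin{defi}
A profile is \emph{compatible} with $\eps$ if the conclusions of Proposition \ref{corners} hold for all $1\le l<r$. Equivalently,
\[
u_\NE,u_\SW\in\langle s_l\mid l<r,\ \eta_l=1\rangle,\qquad
u_\NW,u_\SE\in\langle s_l\mid l<r,\ \eta_l=-1\rangle.
\]
A matrix $X$ \emph{realises} $(\Pi,\Sigma)$ if it is $\eps$-regular, its profile agrees with $\Pi$ below $k$, and $\Sigma$ is the set of free windows on which $X$ has rank less than $k$.
\end{defi}

\begin{lem}\label{every}
Every $\eps$-regular matrix realises a pair $(\Pi,\Sigma)$ with $\Pi$ compatible.
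\end{lem}

\begin{proof}
If $r\le k$, the profile of the matrix is compatible by Proposition \ref{corners}. If $r>k$, then $u_\NW$ and $u_\SE$ stabilise $\iv1{k-1}$. Alter them so that they fix each of $k,\dots,r$. The new profile is compatible. For either permutation $u$, the number $\#\{x\le i\mid u(x)\le j\}$ is unchanged if $\min(i,j)<k-1$, and is otherwise at least $k-1$ both before and after. So the two profiles agree below $k$.
\end{proof}

\begin{lem}\label{top}
Let $X$ be $\eps$-regular, and let $M=X[I;J]$ be a $k\times k$ submatrix.
\begin{enumerate}
\item If a principal minor of $M$ of order $k-1$ vanishes, then $\det M=0$.
\item Otherwise, $\det M=0$ if and only if the hull of $[I|J]$ has rank less than $k$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $d_{xy}$ be the absolute values of the cofactors of $M$. By \eqref{P1} and Convention \ref{normal}, $d_{xy}d_{x'y'}\ge d_{xy'}d_{x'y}$ for $x<x'$ and $y<y'$. If $\det M\ne0$, then $\prod_xd_{x,\pi(x)}>0$ for some permutation $\pi$. Removing inversions from $\pi$ does not decrease this product, so $\prod_xd_{xx}>0$.

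2. One direction is clear. Suppose that $\det M=0$. The adjugate of $M$ has rank one and no zero on its diagonal, so it has no zero entry. Thus $I$ is a minimal dependent set of rows of $X[\iv1m;J]$, and similarly for $J$. Let $x\notin I$ and $y\notin J$ be a row and a column of the hull. By Lemma \ref{circuit}, $X[Ix;J]$ and $X[I;Jy]$ have rank $k-1$. Hence $X[Ix;Jy]$ has rank $k-1$ after some number $\sigma$ is subtracted from its $(x,y)$ entry. Consequently
\[
[I'x|J'y]=\pm\sigma\,[I'|J']
\]
for all $I'\subset I$ and $J'\subset J$ of size $k-1$. The choices $I'=I\setminus\min I$ and $I'=I\setminus\max I$ give opposite signs, so $\sigma=0$. Therefore the hull has rank $k-1$.
\end{proof}

\begin{lem}\label{window}
In an $\eps$-regular matrix, every block of rank at least $k$ contains a window of rank $k$.
\end{lem}

\begin{proof}
Let $R=\iv ab\times\iv cd$ be a minimal block of rank at least $k$. Then $R$ has rank $k$, and neither its first nor its last row is in the span of its other rows. So its interior rows have a basis $I$ of size $k-2$. Choose $J',J''\subseteq\iv cd$ with $[aI|J']\ne0$ and $[Ib|J'']\ne0$.

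Let $x\notin I$ be an interior row. Subtract from it the combination of the rows $I$ that makes it zero on $\iv cd$, and let $\nu$ be the resulting entry in a column $j\notin\iv cd$. For some sign $\theta$,
\[
[aIx|J'j]=-\theta\nu\,[aI|J'],\qquad [Ixb|J''j]=\theta\nu\,[Ib|J''].
\]
Hence $\nu=0$. This shows that $H(a+1,b-1)=k-2$, and it follows that $\iv ab$ is a row window. The same argument applies to the columns.
\end{proof}

\begin{theo}\label{vanishing}
If $X$ realises $(\Pi,\Sigma)$, then the minors of order at most $k$ that vanish on $X$ are exactly those in $\mc_k(\Pi,\Sigma)$.
\end{theo}

\begin{proof}
Theorem \ref{shadow} deals with the orders less than $k$. For a window $W$, identity \eqref{P1} reads
\begin{equation}\label{DJ}
[I_0|J_0]\,\delta_W=\delta_\NW\delta_\SE-\delta_\NE\delta_\SW.
\end{equation}
Hence $\delta_W\ne0$ if $W$ is active but not free. If $W$ is not active, then $\delta_W=0$ by Lemma \ref{top}(1). So the windows of rank $k$ are exactly the active windows outside $\Sigma$.

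A minor of type 2 in Definition \ref{family} vanishes by Lemma \ref{top}(1). By Lemmas \ref{top}(2) and \ref{window}, any other minor of order $k$ vanishes if and only if its hull contains no window of rank $k$, that is, if and only if it is of type 3.
\end{proof}

\section{Construction of sign-regular matrices.}

Fix a compatible profile $\Pi$ and a set $\Sigma$ of its free windows. We construct a matrix realising $(\Pi,\Sigma)$ in three stages.

\subsection{Rebuilding a tnn matrix.}

The first stage chooses entries one at a time, by prescribing one minor for each position. For tnn matrices, related procedures are the restoration algorithm of \cite{GLL} and the test of \cite{LL}.

Let $Y$ be tnn, fix a position $(i,j)$, and put $Q=Y[\iv{i+1}m;\iv{j+1}p]$. Let $a_1<a_2<\cdots$ be the rows of $Q$ that are not in the span of their predecessors, and let $c_1<c_2<\cdots$ be the corresponding columns. Put $A_l=\{a_1,\dots,a_l\}$ and $C_l=\{c_1,\dots,c_l\}$. Proposition \ref{corners}, applied to $Q$, gives $[A_l|C_l](Y)>0$ for $l\le\rank Q$. For $h\le\rank Q$, let $\nc_h$ be the set of pairs $(I,J)$ that index positive minors of $Q$ of order at most $h$, including the empty minor.

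\begin{lem}\label{moves}
Every pair in $\nc_h$ can be taken to $(A_h,C_h)$, within $\nc_h$, by moves of the following kinds:
\begin{enumerate}
\item[\rm(a)] replace one index by a smaller one;
\item[\rm(b)] pass from $(I,J)$ to $(Ia,Jc)$;
\item[\rm(c)] pass from $(Ia,Jc)$ to $(I,J)$, provided that $[Ii|Jc][Ia|Jj]$ vanishes on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\{i_1<\dots<i_l\}$ and $J=\{j_1<\dots<j_l\}$. If $(I,J)=(A_l,C_l)$, use moves (b). Otherwise it suffices to find a move (a) or (c), as these decrease the sum of the indices. Let $n$ be least with $(i_n,j_n)\ne(a_n,c_n)$. By symmetry assume that $i_n\ne a_n$, so that $a_n<i_n$.

On the columns $J$, write row $a_n$ as a combination of the rows $I$. If some $i_x$ with $x\ge n$ occurs, then replacing $i_x$ by $a_n$ is a move (a). If not, the combination involves only $A_{n-1}$. Subtracting it from row $a_n$ leaves zeros on $J$, and leaves
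\[
\sigma=[A_n|C_n]/[A_{n-1}|C_{n-1}]>0
\]
in column $c_n$. In particular $c_n\notin J$, so $c_n<j_n$. With $I'=I\setminus i_l$, expansion along this row gives $[I'ia_n|Jc_n]=-\sigma[I'i|J]$. As $Y$ is tnn, $[I'i|J]=0$. Also $[I'|J\setminus j_l]>0$, being a principal minor of $Y[I;J]$. So deleting $i_l$ and $j_l$ is a move (c).
\end{proof}

\begin{prop}\label{stage1}
If $u_\NW$ and $u_\SE$ are trivial, then $(\Pi,\Sigma)$ is realised.
\end{prop}

\begin{proof}
By Theorem \ref{known} and Proposition \ref{corners}, there is a tnn matrix $Y$ with profile $\Pi$. We need two observations about $Y$.

First, if $\eta_l=-1$, then a minor $[I|J]$ of order $l$ with independent rows and independent columns is nonzero on $Y$. Indeed, all four permutations stabilise $\iv1l$, so every standard block satisfies
\[
\rho_\Pi(A\times B)\ge\min(H(A),l)+\min(V(B),l)-l\ge|I\cap A|+|J\cap B|-l,
\]
and Theorem \ref{shadow} applies.

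Second, define the \emph{pivot} at $(i,j)$ to be the minor $[iA_h|jC_h]$, where $h=\min(k-1,\rank Q)$. Suppose that $(i,j)$ is the top left position of a free window $W=\iv ib\times\iv jd$. As $\delta_\SE(Y)\ne0$, we have $A_{k-2}=I_0$ and $A_{k-1}=I_0b$, and similarly for the columns. So the pivot is $\delta_W$, and $W$ is determined by $(i,j)$.

Define $\phi(0)=0$, choose $\phi(1)\in\{0,1\}$ with $(-1)^{\phi(1)}=\eps_1$, and put
\[
\phi(l+1)=2\phi(l)-\phi(l-1)+(1-\eta_l)/2\qquad(1\le l<k).
\]
Then $(-1)^{\phi(l)}=\eps_l$. Order the field $\mathbb R(t)$ so that $t$ is a positive infinitesimal. Call a minor of order $l$ over this field \emph{good} if it is zero, or is positive with $t$-adic valuation $\phi(l)$.

We choose the entries of a matrix $X$ over $\mathbb R(t)$ in decreasing lexicographic order. Say that $[I|J]$ \emph{starts} at $(\min I,\min J)$. We maintain the following property.
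\begin{enumerate}
\item[$(**)$] Every minor of order at most $k$ that starts at a position already treated is good. If its order is less than $k$, it vanishes on $X$ exactly when it vanishes on $Y$.
\end{enumerate}
Call such minors \emph{old}, and let $(i,j)$ be the next position. The pivot is an affine function of $x_{ij}$ with slope $[A_h|C_h](X)\ne0$. Choose $x_{ij}$ so that the pivot equals $0$ or $t^{\phi(h+1)}$, as follows. If $(i,j)$ is the top left position of a free window, take $0$ exactly when that window is in $\Sigma$. Otherwise, take $0$ exactly when the pivot vanishes on $Y$. We check $(**)$ for the minors $[iI|jJ]$ that start at $(i,j)$.

$\bullet$ Suppose that $[I|J]=0$. For any matrix with $[I|J]=0$, the bordered minor $[iI|jJ]$ is nonzero if and only if the submatrices on $iI\times J$ and $I\times jJ$ both have rank $|I|$. This depends only on which old minors of order $|I|<k$ vanish. The minor $[iI|jJ]$ vanishes on the tnn matrix $Y$, and so it vanishes on $X$.

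$\bullet$ For $(I,J)\in\nc_h$, put $q(I,J)=[iI|jJ]/[I|J]$. For pairs in $\nc_h$, identities \eqref{P2} and \eqref{P1} give
\begin{align}
q(Ib,J)&=q(Ia,J)+\frac{[Ii|J]\,[Iab|Jj]}{[Ia|J]\,[Ib|J]}\qquad(a<b),\label{Q1}\\
q(I,J)&=q(Ia,Jc)+\frac{[Ii|Jc]\,[Ia|Jj]}{[I|J]\,[Ia|Jc]},\label{Q2}
\end{align}
together with the transpose of \eqref{Q1}. All minors in the two fractions are old. A move (c) leaves $q$ unchanged on both $X$ and $Y$. By Lemma \ref{moves}, $q(I,J)$ is therefore $q(A_h,C_h)$ plus a sum of such fractions, by the same formula for $X$ and $Y$. In particular $[iI|jJ](X)\ge0$.

$\bullet$ Put $h'=\min(k-2,h)$. Then $q(A_{h'},C_{h'})$ vanishes on $X$ exactly when it vanishes on $Y$. If $h'=h$, this is the choice of pivot. If $h'<h$, it follows from \eqref{Q2}, because at the top left position of a free window the fraction has numerator $\delta_\NE\delta_\SW>0$. Now apply Lemma \ref{moves} to $\nc_{h'}$. The fractions that arise involve only orders less than $k$. This proves the second part of $(**)$.

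$\bullet$ It remains to check valuations. The pivot is good, so it suffices to show that if the bordered minor after a move is good, then so is the one before it. The valuation of a sum of nonnegative terms is the least of their valuations. For a move (a), the claim therefore follows from \eqref{P2}, whose three terms involve the same pair of orders.

For a move (b) or (c), use \eqref{P1}, and let $l<k$ be the order of the minors on its left. If $\eta_l=1$, then $2\phi(l)=\phi(l-1)+\phi(l+1)$, and the claim follows in the same way. Let $\eta_l=-1$. By the first observation, the products $[Ii|Jj][Ia|Jc]$ and $[Ii|Jc][Ia|Jj]$ are both zero or both nonzero on $Y$, and hence on $X$. If they are zero, then both bordered minors vanish. If not, the move is of type (b). The last term of \eqref{P1} has valuation $2\phi(l)$, and the middle term is zero or has valuation $2\phi(l)+1$. So $[Ii|Jj]$ is good.

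This completes the induction. Now substitute for $t$ a negative real number close to zero. Each nonzero minor of order $l\le k$ acquires the sign $(-1)^{\phi(l)}=\eps_l$. The resulting matrix has the same vanishing minors of order less than $k$ as $Y$, so its profile agrees with $\Pi$ below $k$. For a free window $W$, the minor $\delta_W$ vanishes exactly when $W\in\Sigma$.
\end{proof}

\subsection{The north-west and south-east corners.}

Call $\Pi$ \emph{reduced} if every arc of $f$ and $g$ has at least $k$ elements. In a matrix realising a reduced profile, any $k-1$ or fewer consecutive rows are independent, as are the columns. The windows are the $k\times k$ blocks. The next proof subtracts the largest possible multiple of an adjacent row, a device that goes back to Whitney \cite{Wh} and is used in \cite{CKST}.

\begin{prop}\label{stage2}
If $\Pi$ is reduced, then $(\Pi,\Sigma)$ is realised.
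\end{prop}

\begin{proof}
We use induction on the sum of the lengths of $u_\NW$ and $u_\SE$, starting from Proposition \ref{stage1}. Reversing both rows and columns preserves $\eps$, so we may assume that $u_\NW(i)>u_\NW(i+1)$ for some $i$. Then $u_\NW$ does not stabilise $\iv1i$. Hence $\eta_i=-1$ and $i\le k-2$. Replacing $u_\NW$ by $u_\NW s_i$ gives a reduced compatible profile $\Pi'$, to which the induction hypothesis applies.

Let $X$ realise $(\Pi',\Sigma')$, where $\Sigma'$ is any set of free windows of $\Pi'$. Let $X(\tau)$ be obtained by subtracting $\tau$ times row $i+1$ from row $i$. This preserves the linear relations among the columns, and the span of every interval of rows that does not end at $i$. In particular, it preserves the rank of every block with at least $k-1$ rows. The intervals that end at $i$ remain independent, because the first $i+1$ rows are independent.

So the only parts of the profile of $X(\tau)$ that can vary are its north-west and north-east permutations. They vary as in $(\dagger)$, with different $\tau$ giving different spaces $E_i$. When $X(\tau)$ is $\eps$-regular, its north-east permutation stabilises $\iv1i$ by Proposition \ref{corners}, and so equals that of $X$. The north-west permutation $v$ of $X$ agrees with $u_\NW s_i$ on $\iv1{\min(r,k-1)}$, so $v(i)<v(i+1)$. Thus the north-west permutation of $X(\tau)$ is $v$, except for at most one value of $\tau$, where it is $vs_i$.

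For $\tau\le0$, the matrix $X(\tau)$ is the product of a tnn matrix and $X$, so it is $\eps$-regular. Hence infinitely many $X(\tau)$ realise $(\Pi',\Sigma')$. By Theorem \ref{vanishing}, the minors in $\mc_k(\Pi',\Sigma')$ vanish identically in $\tau$.

For large $\tau$, row $i$ has an entry of the wrong sign. So there is a largest $\tau^*$ for which $X(\tau^*)$ is $\eps$-regular. Some minor of order at most $k$ outside $\mc_k(\Pi',\Sigma')$ vanishes at $\tau^*$, since otherwise $\tau^*$ could be increased. By Theorem \ref{vanishing}, the north-west permutation of $X(\tau^*)$ must be $vs_i$. Its profile therefore agrees with $\Pi$ below $k$.

The matrices $X$ and $X(\tau^*)$ have the same ranks on all windows and their corner subblocks. By Theorem \ref{shadow}, $\Pi$ and $\Pi'$ have the same free windows, and $X(\tau^*)$ realises $(\Pi,\Sigma')$. Now take $\Sigma'=\Sigma$.
\end{proof}

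\subsection{Dependent rows and columns.}

\begin{theo}\label{existence}
For every compatible profile $\Pi$ and every set $\Sigma$ of its free windows, some matrix realises $(\Pi,\Sigma)$.
\end{theo}

\begin{proof}
We may assume that $r\ge1$. Call an arc $A$ of $f$ \emph{short} if $H(A)\le k-2$, and \emph{long} otherwise. The short arcs form a diagram $f'$, with rank function $H'\ge H$ and rank $m'$. If $H(A)\le k-2$, then all arcs inside $A$ are short, so $H'(A)=H(A)$.

Call $\iv ab$ \emph{exposed} if no short arc contains both $a-1$ and $b+1$. Initial intervals, terminal intervals, and intervals with $H'\ge k-1$ are exposed. Put
\[
\alpha(a)=m'+1-H'(a,m),\qquad \beta(b)=H'(1,b),
\]
and for $A=\iv ab$ put $\overline A=\iv{\alpha(a)}{\beta(b)}$. Counting arcs shows that $|\overline A|=H'(A)$ when $A$ is exposed.

By Theorem \ref{known}, there is a tnn $m\times m'$ matrix $U_1$ of rank $m'$ with row diagram $f'$, whose north-east and south-west permutations are the longest element of $S_{m'}$. Its rows $1,\dots,b$ span $\langle e_1,\dots,e_{\beta(b)}\rangle$, and its rows $a,\dots,m$ span $\langle e_{\alpha(a)},\dots,e_{m'}\rangle$. Comparing dimensions, we see that the rows in an exposed interval $A$ span $\langle e_x\mid x\in\overline A\rangle$.

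Let $f_0=\{\overline A\mid A\text{ a long arc}\}$. The function $\alpha$ increases just after the left end of a long arc, and $\beta$ increases at its right end. Hence a long arc $A'$ lies in an interval $A$ if and only if $\overline{A'}\subseteq\overline A$. It follows that $f_0$ is an arc diagram of rank $r$ on $\iv1{m'}$, whose rank function satisfies
\begin{equation}\label{H0}
H_0(\overline A)=H(A)\quad\text{for exposed }A.
\end{equation}
In particular, each arc of $f_0$ has $H_0\ge k-1$, and so has at least $k$ elements.

Construct $U_2$ and $g_0$ from $g$ in the same way. Replacing $f,g$ by $f_0,g_0$ turns $\Pi$ into a reduced compatible profile $\Pi_0$. By Proposition \ref{stage2}, for any set $\Sigma_0$ of free windows of $\Pi_0$, some $X_0$ realises $(\Pi_0,\Sigma_0)$. The matrix $X=U_1X_0U_2^{\mathrm{tr}}$ is $\eps$-regular, and
\begin{equation}\label{ranks}
\rank X[A;B]=\rank X_0[\overline A;\overline B]\quad\text{for exposed }A,B.
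\end{equation}
By \eqref{H0} and \eqref{ranks}, the ranks of $X$ agree with $\rho_\Pi$, after truncation at $k-1$, on all standard blocks with exposed sides.

If $A$ is not exposed, enlarge it one row at a time until $H'$ reaches $k-1$ or the interval is $\iv1m$. The resulting interval is exposed, and it corresponds to at most $k-1$ consecutive rows of $X_0$. These are independent, so the rows $A$ of $X$ have rank $H'(A)=H(A)$. The same holds for columns. Thus the profile of $X$ agrees with $\Pi$ below $k$.

Finally, a row window $A=\iv ab$ has $H'(a,b-1)=H'(a+1,b)=k-1$ and $H'(a,b)=k$, since $H'(a+1,b-1)=k-2$ and $A$ is not a short arc. So $\overline A$ has $k$ elements, and $\iv a{b-1}$ and $\iv{a+1}b$ correspond to its first and last $k-1$ elements. In particular $\alpha(a+1)>\alpha(a)$ and $\beta(b-1)<\beta(b)$, so $\overline A$ determines $A$. By \eqref{ranks} and Theorem \ref{shadow}, the map $A\times B\mapsto\overline A\times\overline B$ embeds the free windows of $\Pi$ into those of $\Pi_0$, and it preserves rank. Taking $\Sigma_0$ to be the image of $\Sigma$ finishes the proof.
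\end{proof}

\section{Classification of the admissible families.}

\begin{theo}\label{main}
Let $m,p\ge1$, let $k\ge2$, and let $\eps\in\{\pm1\}^k$ be normalised as in Convention {\rm\ref{normal}}.
\begin{enumerate}
\item The $\eps$-admissible families for $m\times p$ matrices are exactly the families $\mc_k(\Pi,\Sigma)$, where $\Pi$ is a profile compatible with $\eps$ and $\Sigma$ is an arbitrary set of free windows of $\Pi$.
\item For two such pairs, $\mc_k(\Pi,\Sigma)=\mc_k(\Pi',\Sigma')$ if and only if $\Pi$ and $\Pi'$ agree below $k$ and $\Sigma=\Sigma'$.
\item If $k>\min(m,p)$, then $\Pi\mapsto\mc(\Pi)$ is a bijection from the compatible profiles to the $\eps$-admissible families. Moreover, $\mc(\Pi)\subseteq\mc(\Pi')$ if and only if $\rho_{\Pi'}\le\rho_\Pi$.
\end{enumerate}
\end{theo}

\begin{proof}
1. Every admissible family has this form by Lemma \ref{every} and Theorem \ref{vanishing}. Every family of this form is admissible by Theorems \ref{existence} and \ref{vanishing}.

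2. The family depends only on $\min(\rho_\Pi,k-1)$ and $\Sigma$. Conversely, let $X$ realise $(\Pi,\Sigma)$. Its vanishing minors of order at most $k$ determine the rank of every block, truncated at $k$. So they determine $\min(\rho_\Pi,k-1)$ and $\Sigma$.

3. Here there are no windows, and truncation at $k-1$ has no effect, so the bijection follows from 1 and 2. If $\rho_{\Pi'}\le\rho_\Pi$, then $\mc(\Pi)\subseteq\mc(\Pi')$ by \eqref{forced}. The converse follows by comparing the ranks of blocks in matrices realising the two profiles.
\end{proof}

When all signs are positive and $k>\min(m,p)$, the compatible profiles are the quintuples of Theorem \ref{known}. In that case the families $\mc(\Pi)$ are the families $\mc(w)$ of \cite[Theorem 6.2]{GLL}.

\begin{cor}\label{count}
Let $k>\min(m,p)$. Divide $(\eta_1,\dots,\eta_{r-1})$ into maximal runs of equal signs, of lengths $n_1,n_2,\dots$, and put $N_r=\prod_i(n_i+1)!$, with $N_0=N_1=1$. The number of $\eps$-admissible families is
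\[
\sum_{r=0}^{\min(m,p)}N_r^2\stir{m+1}{r+1}\stir{p+1}{r+1}.
\]
\end{cor}

\begin{proof}
The orders of the two subgroups in the definition of compatibility have product $N_r$.
\end{proof}

\begin{examples}
(a) Let $m=p=3$, and prescribe the signs $(+,+,-)$, so that $(\eta_1,\eta_2)=(1,-1)$. There are $1+49+144+16=210$ admissible families, against $230$ for tnn matrices. The profile of rank $3$ with $u_\NE=u_\SW=s_1$ and $u_\NW=u_\SE=s_2$ gives
\[
\bigl\{[1|3],\ [3|1],\ [1,2|1,2],\ [2,3|2,3]\bigr\},\quad\text{attained by}\quad
\begin{bmatrix}1&1&0\\1&1&1\\0&1&1\end{bmatrix}.
\]

(b) Let $k\le\min(m,p)$, and let $\Pi$ be the profile of a generic matrix. No minor is forced, and all $k\times k$ blocks are free windows. The family $\mc_k(\Pi,\Sigma)$ consists of the minors of order $k$ for which every $k\times k$ block in the hull lies in $\Sigma$. So every $\eps$ has at least $2^{(m-k+1)(p-k+1)}$ admissible families, whereas there are at most $(m+p)!$ tnn cells.
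\end{examples}

\section{Symplectic leaves and recognition of cells.}

\subsection{Two Poisson structures.}

Reversing the columns carries the standard Poisson structure to a second one, which we call the \emph{reversed} structure.

\begin{theo}
Let $k>\min(m,p)$. The nonempty cells are the nonempty sets
\[
\{\eps\text{-regular matrices}\}\cap\mathcal P\cap\mathcal P',
\]
where $\mathcal P$ and $\mathcal P'$ are $\hc$-orbits of symplectic leaves for the standard and the reversed structure, respectively. The orbits $\mathcal P$ alone separate the cells if and only if $\eta_l=1$ for all $l<\min(m,p)$.
\end{theo}

\begin{proof}
By Theorem \ref{known}, $\mathcal P$ records $(r,f,g,u_\NE,u_\SW)$, and $\mathcal P'$ records $(r,f,g,u_\NW,u_\SE)$. Together they record the profile, and by Theorems \ref{shadow} and \ref{main}(3), two $\eps$-regular matrices have the same profile exactly when they lie in the same cell. Since all compatible profiles occur, $\mathcal P'$ is superfluous exactly when compatibility forces $u_\NW$ and $u_\SE$ to be trivial in every rank.
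\end{proof}

Thus \cite[Theorem 7.1]{GLL} holds in its original form only for the tnn matrices and their negatives.

\subsection{A test for sign regularity.}

Strict sign regularity can be tested on the minors with consecutive rows and columns, by Fekete's criterion (see \cite[Section 2]{An}). The following version allows minors to vanish.

\begin{theo}
Let $X$ be a real matrix. In each block whose rank $l$ satisfies $1\le l\le k$, choose one nonzero minor of order $l$. Then $X$ is $\eps$-regular if and only if every chosen minor has the prescribed sign.
\end{theo}

\begin{proof}
Suppose that $X$ is not $\eps$-regular. Among the minors of the wrong sign, take $\delta=[I|J]$ of least order $l$, and then with minimal hull $R=\iv ab\times\iv cd$. We show that $R$ has rank $l$, and that all its nonzero minors of order $l$ have the wrong sign. This is clear if $l=1$.

Let $l\ge2$, and write $I=aI_0b$ and $J=cJ_0d$. Define $\delta_\NW,\dots,\delta_\SE$ as for a window, so that \eqref{DJ} holds with $\delta$ in place of $\delta_W$. The nonsingular matrix $X[I;J]$ is regular for the signs $(\eps_1,\dots,\eps_{l-1},-\eps_l)$. A corner block of it with $n$ rows and $n'$ columns has rank at least $n+n'-l$, and contains at most $n-1$ rows of $I_0$ and $n'-1$ columns of $J_0$. So $[I_0|J_0]$ is not forced, and it is nonzero by Theorem \ref{shadow}.

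Let $x\notin I$ be a row of $R$. If $[I_0x|J']\ne0$ for some $J'\subset J$, then \eqref{P2} and minimality show that $\delta$ has the right sign. So some combination of the rows $I_0$ agrees with row $x$ on $J$. Subtract it, and let $\sigma$ be the resulting entry in a column $y\notin J$ of $R$. For some sign $\theta$,
\[
[I_0x|J_0y]=\theta\sigma[I_0|J_0],\quad
[aI_0x|cJ_0y]=\theta\sigma\delta_\NW,\quad
[aI_0x|J_0yd]=-\theta\sigma\delta_\NE.
\]
The three minors on the left have the right weak signs, by minimality. Suppose that $\sigma\ne0$. Then $\theta\sigma$ has sign $\eps_{l-1}\eps_{l-2}$. Hence $\delta_\NE=0$ if $\eps_l=\eps_{l-2}$, and $\delta_\NW=0$ if $\eps_l=-\eps_{l-2}$. In both cases \eqref{DJ} gives $\delta$ the sign $\eps_l$, a contradiction.

So $I_0$ spans the interior rows of $R$, and likewise $J_0$ spans its interior columns. Thus $R$ has rank $l$, and each of its nonzero minors of order $l$ has the form
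\[
[aI_1b|cJ_1d]=\delta\cdot\frac{[I_1|J_0]}{[I_0|J_0]}\cdot\frac{[I_0|J_1]}{[I_0|J_0]},
\]
which is a positive multiple of $\delta$.
\end{proof}

There are $\binom{m+1}2\binom{p+1}2$ blocks. Hence Gaussian elimination decides in polynomial time whether a rational matrix is $\eps$-regular, even when $k$ is part of the input. By Theorem \ref{vanishing}, the ranks computed in the process also identify its cell.

\end{document}
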